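\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cH}{{\mathcal H}}

\title[Analytic structure of Coulombic wave functions]{A short proof of the analytic structure of many-body Coulombic wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fournais, M.~and T.~Hoffmann-Ostenhof, and S\o rensen proved that near a two-particle coalescence point a Coulombic wave function equals $\psi^{(1)}+r\psi^{(2)}$, where $r$ is the distance between the two particles and $\psi^{(1)},\psi^{(2)}$ are real analytic. We give a short, elementary proof of their theorem. The wave function is written as a Neumann series on a small ball, and Green's formula and Hardy's inequality show that the series converges in a norm which encodes the required structure. Neither the Kustaanheimo-Stiefel transform nor analytic hypoellipticity is used.
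\end{abstract}

\maketitle

\section{Introduction and results}
\subsection{Introduction}

The wave function $\psi$ of an atom or a molecule is real analytic as long as no two particles meet. Its behaviour where they do meet limits the accuracy of numerical methods in quantum chemistry. It also governs, for instance, the decay of the eigenvalues of the one-particle density matrix; see \cite{FS} for recent results.

The subject goes back to Kato \cite{Kato}, who established Lipschitz continuity and the cusp conditions. Fournais, M.~and T.~Hoffmann-Ostenhof, and S\o rensen \cite{FHHS05} found an explicit factor whose removal leaves a $C^{1,1}$-function. In \cite{FHHS09} they determined the complete structure of $\psi$ at two-particle coalescence points. Their proof, the only one we know of for more than one electron, has three stages. The equation is lifted by the Kustaanheimo-Stiefel (KS) transform. Gru\v{s}in's theorem on analytic hypoellipticity \cite{Grusin} is applied to the resulting degenerate elliptic operator. Finally, the power series of the lifted solution is brought back to the original variables by a quantitative decomposition into harmonic polynomials.

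The proof given here stays in the original variables and needs none of these stages. Apart from basic facts on Sobolev spaces, it uses only Hardy's inequality and textbook properties of harmonic functions.

We first state a local result for a single Coulomb singularity. Let $n\ge3$, and write points of $\R^n$ as $z=(x,x')\in\R^3\times\R^{n-3}$. For $n=3$ the variable $x'$ is absent, and this is the one-particle case. Functions are complex valued, and those which agree almost everywhere are identified.

\begin{thm}\label{thm:local}
Let $W^{(1)},W^{(2)},F^{(1)},F^{(2)}$ be real analytic on an open set $\Omega\subset\R^n$ containing $0$. Suppose that $\varphi\in W^{1,2}(\Omega)$ is a distributional solution of
\begin{equation}\label{eq:local}
 \Big(-\Delta+\frac{W^{(1)}}{|x|}+W^{(2)}\Big)\varphi=\frac{F^{(1)}}{|x|}+F^{(2)} .
\end{equation}
Then, on some ball centred at $0$,
\begin{equation}\label{eq:form}
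 \varphi=\varphi^{(1)}+|x|\varphi^{(2)}
 \quad\text{with $\varphi^{(1)},\varphi^{(2)}$ real analytic.}
\end{equation}
\end{thm}

\begin{remark}
For $n=3$ this is \cite[Theorem 1.1]{FHHS09}, which extends an earlier theorem of Hill \cite{Hill}. The variables $x'$ cause no extra work in our proof.
\end{remark}

\begin{remark}\label{rem:credit}
We expand $\varphi$ in functions homogeneous in $z$. For Coulomb problems such expansions go back to Fock \cite{Fock}, who treated the triple coalescence point of helium; their convergence was studied by Morgan \cite{Morgan}. Closest in method is the work of Franceschini and Glaudo \cite{FG}, who expand fundamental solutions of analytic elliptic operators by means of a Neumann series and harmonic decompositions. They observe that the Dirichlet inverse of the Laplacian on a small ball gives a contraction in $L^2$, but use another inverse, because the Dirichlet one does not raise homogeneity. We keep the Dirichlet inverse, and control the way it mixes homogeneities by the estimate \eqref{eq:key} below. Bounds for this inverse in an $\ell^1$-algebra of polynomial series on the disk appear in \cite{AK}. The use of parity to separate the two terms in \eqref{eq:form} is taken from \cite{FHHS09}.
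\end{remark}

Consider now an atom with $N$ electrons and a nucleus of charge $Z>0$ fixed at the origin. With ${\bf x}=(x_1,\dots,x_N)\in\R^{3N}$, its Hamiltonian is
\begin{equation}\label{eq:H}
 H=-\Delta-\sum_{j=1}^N\frac{Z}{|x_j|}+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}\,.
\end{equation}
Let $\Sigma_k$ be the set where $|x_k|$ is the only denominator in \eqref{eq:H} that vanishes. For $k\ne\ell$, let $\Sigma_{k,\ell}$ be the set where $|x_k-x_\ell|$ is the only one that vanishes. The following is the main theorem of \cite{FHHS09}.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^{3N}$ be open, let $E\in\R$, and let $\psi\in W^{1,2}(\Omega)$ be a distributional solution of $H\psi=E\psi$ in $\Omega$.

For every $k$ there are an open set $\Omega_k$, with $\Omega\cap\Sigma_k\subset\Omega_k\subset\Omega$, and real analytic functions $\psi_k^{(1)},\psi_k^{(2)}$ on $\Omega_k$ such that
\begin{equation}\label{eq:en}
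 \psi=\psi_k^{(1)}+|x_k|\,\psi_k^{(2)}\quad\text{on }\Omega_k .
\end{equation}
For every $k\neq\ell$ there are an open set $\Omega_{k,\ell}$, with $\Omega\cap\Sigma_{k,\ell}\subset\Omega_{k,\ell}\subset\Omega$, and real analytic functions $\psi_{k,\ell}^{(1)},\psi_{k,\ell}^{(2)}$ on $\Omega_{k,\ell}$ such that
\begin{equation}\label{eq:ee}
 \psi=\psi_{k,\ell}^{(1)}+|x_k-x_\ell|\,\psi_{k,\ell}^{(2)}\quad\text{on }\Omega_{k,\ell} .
\end{equation}
\end{thm}

\begin{remark}
Theorem~\ref{thm:local} also gives the extensions noted in \cite{FHHS09}: several fixed nuclei, arbitrary masses, pair potentials $v^{(1)}/|x_i-x_j|+v^{(2)}$ with $v^{(1)},v^{(2)}$ real analytic, and inhomogeneous terms. In each case an affine change of variables leads to \eqref{eq:local}.

Moreover, the proof works for $x\in\R^d$ with any $d\ge3$. Only the constant in Hardy's inequality changes, and the term $2q$ in \eqref{eq:L} becomes $(d-1)q$.
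\end{remark}

\section{Proofs of the main theorems}\label{sec:proofs}

We introduce a norm and an operator, state two propositions about them, and deduce the theorems. The propositions are proved in Sections~\ref{sec:dirichlet} and~\ref{sec:analytic}.

Let $B$ be the open unit ball of $\R^n$ and $S$ its boundary. We write $\|\cdot\|$ for the norm of $L^2(B)$, and $\|v\|_1^2=\|v\|^2+\|\nabla v\|^2$. The constants $C_0,C_1,\dots$ depend only on $n$.

Let $\cP_k$ be the space of homogeneous polynomials of degree $k$ in $z$, with $\cP_k=\{0\}$ for $k<0$, and put
\[
 \cQ_k=\cP_k+|x|\,\cP_{k-1},\qquad k\ge0 .
\]
Since $|x|^2\in\cP_2$, we have $\cQ_j\cQ_k\subset\cQ_{j+k}$. For $f\in L^2(B)$ define
\begin{equation}\label{eq:norm}
 \|f\|_*=\inf\Big\{\sum_j\|f_j\|\ \Big|\ f=\sum_jf_j\text{ in }L^2(B),\ \ f_j\in\bigcup_{k\ge0}\cQ_k\Big\}.
\end{equation}
The sums are countable, and $\|f\|_*=\infty$ if there is no absolutely convergent decomposition of this kind. By joining decompositions we see that
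\begin{equation}\label{eq:sub}
 \Big\|\sum_mg_m\Big\|_*\le\sum_m\|g_m\|_*
\end{equation}
for every series $\sum_m g_m$ which converges in $L^2(B)$.

Hardy's inequality \cite[Section X.2]{RS} states that $\int_{\R^3}|v|^2|x|^{-2}\le4\int_{\R^3}|\nabla v|^2$ for $v\in W^{1,2}(\R^3)$. Applying it in the variable $x$, after a bounded extension from $B$ to $\R^n$, we get
\begin{equation}\label{eq:hardy}
 \Big|\int_B\frac{f\,\overline v}{|x|}\Big|\le C_0\|f\|\,\|v\|_1,
 \qquad f\in L^2(B),\ v\in W^{1,2}(B).
\end{equation}
By the Riesz representation theorem and Poincar\'e's inequality, each $f\in L^2(B)$ therefore determines a unique $Tf\in W^{1,2}_0(B)$ with $\Delta Tf=f/|x|$. The map $T$ is linear, and
\begin{equation}\label{eq:T}
 \|Tf\|\le C_1\|f\| .
\end{equation}

\begin{prop}\label{prop:T}
{\rm(a)} If $h\in W^{1,2}(B)$ is harmonic, then $\|h\|_*<\infty$.

\noindent{\rm(b)} With $C_2=C_1+4C_0$, we have $\|Tf\|_*\le C_2\|f\|_*$ for all $f\in L^2(B)$.
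\end{prop}

\begin{prop}\label{prop:analytic}
If $\|f\|_*<\infty$, then $f=f^{(1)}+|x|f^{(2)}$ on a ball centred at $0$, with $f^{(1)},f^{(2)}$ real analytic.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:local}}

With $W=W^{(1)}+|x|W^{(2)}$ and $F=-F^{(1)}-|x|F^{(2)}$, equation \eqref{eq:local} reads
\begin{equation}\label{eq:short}
 \Delta\varphi=\frac{W\varphi+F}{|x|}\,.
\end{equation}
By Taylor expansion, $W=\sum_{j\ge0}W_j$ and $F=\sum_{j\ge0}F_j$ near $0$, where $W_j,F_j\in\cQ_j$ and $|W_j|,|F_j|\le M^{j+1}$ on $B$ for some $M$.

For $\rho>0$, the function $\varphi(\rho z)$ solves \eqref{eq:short} with $W_j,F_j$ replaced by $\rho^{j+1}W_j,\rho^{j+1}F_j$. The conclusion \eqref{eq:form} is invariant under this scaling. Taking $\rho$ small, we may thus assume that $B\subset\Omega$, that both expansions hold on $B$, and that
\[
 \|F\|_*<\infty,\qquad \sum_j\sup_B|W_j|\le\frac1{2C_2}\,.
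\]
If $f=\sum_if_i$ is a decomposition as in \eqref{eq:norm}, then so is $Wf=\sum_{i,j}W_jf_i$. Hence multiplication by $W$ has norm at most $1/(2C_2)$ for both $\|\cdot\|$ and $\|\cdot\|_*$. By \eqref{eq:T} and Proposition~\ref{prop:T}(b), the operator $Af=T(Wf)$ satisfies
\[
 \|Af\|\le\tfrac12\|f\|,\qquad \|Af\|_*\le\tfrac12\|f\|_* .
\]

The function $h=\varphi-A\varphi-TF$ lies in $W^{1,2}(B)$, and it is harmonic by \eqref{eq:short} and Weyl's lemma. So $g=h+TF$ has $\|g\|_*<\infty$, by Proposition~\ref{prop:T}. Since $\varphi=g+A\varphi$, the first bound on $A$ gives
\[
 \varphi=\sum_{m=0}^\infty A^mg\quad\text{in }L^2(B).
\]
The second bound and \eqref{eq:sub} give $\|\varphi\|_*\le2\|g\|_*<\infty$. Now apply Proposition~\ref{prop:analytic}.\qed

\subsection{The $N$-particle problem}

We prove Theorem~\ref{thm:main}. Choose orthonormal coordinates $(x,x')$ on $\R^{3N}$ with $x=x_k$ in the case of \eqref{eq:en}, and $x=(x_k-x_\ell)/\sqrt2$ in the case of \eqref{eq:ee}. Let $P$ be a point of $\Omega\cap\Sigma_k$, respectively of $\Omega\cap\Sigma_{k,\ell}$. Near $P$,
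\[
 H-E=-\Delta+\frac{c}{|x|}+W^{(2)},
\]
where $c=-Z$, respectively $c=1/\sqrt2$, and $W^{(2)}$ is real analytic. After a translation in $x'$, Theorem~\ref{thm:local} provides an open ball $B_P\subset\Omega$ centred at $P$ on which $\psi=\psi_P^{(1)}+|x|\psi_P^{(2)}$, with $\psi_P^{(1)},\psi_P^{(2)}$ real analytic.

It remains to check that these functions agree on overlaps $U=B_P\cap B_{P'}$. The differences $a=\psi_P^{(1)}-\psi_{P'}^{(1)}$ and $b=\psi_P^{(2)}-\psi_{P'}^{(2)}$ satisfy $a+|x|b=0$ on $U$. Fix $(x,x')\in U$ with $x\neq0$. Both balls are centred on $\{x=0\}$, so $(tx,x')\in U$ for all $t\in[-1,1]$. The two functions
\[
 t\mapsto a(tx,x')\pm t|x|\,b(tx,x')
\]
are real analytic on $[-1,1]$. One vanishes for $t>0$ and the other for $t<0$, so both vanish identically. At $t=1$ this gives $a(x,x')=b(x,x')=0$. By continuity, $a=b=0$ on $U$.

The local functions therefore define real analytic functions on $\bigcup_PB_P$. This proves \eqref{eq:en} and, after dividing the second function by $\sqrt2$, also \eqref{eq:ee}.\qed

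\section{The Dirichlet problem in the ball}\label{sec:dirichlet}

We begin by solving $\Delta p=f/|x|$ for homogeneous $f$, without a boundary condition. The second derivatives of $|x|$ are $O(1/|x|)$, and $1/|x|$ is locally square integrable. Hence $\cQ_k\subset W^{2,2}_{\rm loc}(\R^n)$, and on $\cQ_k$ the distributional and pointwise Laplacians agree.

\begin{lemma}\label{lem:solve}
For $k\ge1$ and $f\in\cQ_{k-1}$ there is $p\in\cQ_k$ with $\Delta p=f/|x|$.
\end{lemma}

\begin{proof}
Write $f/|x|=a/|x|+b$ with $a\in\cP_{k-1}$ and $b\in\cP_{k-2}$. Since $\Delta$ maps $\cP_k$ onto $\cP_{k-2}$ \cite[Section IV.2]{SW}, only $a/|x|$ needs attention. For $q\in\cP_{k-1}$,
\begin{equation}\label{eq:L}
 \Delta(|x|q)=\frac{Lq}{|x|},\qquad Lq=2q+2x\cdot\nabla_xq+|x|^2\Delta q\in\cP_{k-1}.
\end{equation}
If $Lq=0$, then $|x|q$ is harmonic, hence smooth. Being homogeneous of degree $k$, it belongs to $\cP_k$, and so has parity $(-1)^k$ under $z\mapsto-z$. But it also has the parity $(-1)^{k-1}$ of $q$, so $q=0$. Thus $L$ is injective on the finite-dimensional space $\cP_{k-1}$, and $Lq=a$ has a solution.
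\end{proof}

Let $\cH_\ell$ denote the space of harmonic elements of $\cP_\ell$. We use two classical facts \cite[Chapter 5]{ABR}. The spaces $\cH_\ell$ are mutually orthogonal in $L^2(S)$. Every harmonic function $h$ on $B$ has an expansion $h=\sum_{\ell\ge0}h_\ell$, with $h_\ell\in\cH_\ell$, which converges locally uniformly (and so do its derivatives).

By homogeneity, and since $\partial_j\cH_\ell\subset\cH_{\ell-1}$, the $h_\ell$ are mutually orthogonal in $W^{1,2}(rB)$ for every $0<r\le1$. Letting $r\uparrow1$ we obtain $\|h\|_1^2=\sum_\ell\|h_\ell\|_1^2$. So if $h\in W^{1,2}(B)$, the expansion converges in $W^{1,2}(B)$, and the traces converge in $L^2(S)$.

Polar coordinates and Green's formula give
\begin{equation}\label{eq:norms}
 \int_S|h_\ell|^2=(2\ell+n)\|h_\ell\|^2,\qquad
 \|\nabla h_\ell\|^2=\ell\int_S|h_\ell|^2 .
\end{equation}
Thus $\|h_\ell\|_1^2=(1+\ell(2\ell+n))\|h_\ell\|^2$, and in particular
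\begin{equation}\label{eq:compare}
 (\ell+1)\|h_\ell\|\le\|h_\ell\|_1\le(2\ell+n)\|h_\ell\| .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
(a) Since $\cH_\ell\subset\cQ_\ell$, \eqref{eq:compare} and the Cauchy-Schwarz inequality give
\[
 \|h\|_*\le\sum_\ell\|h_\ell\|\le\sum_\ell\frac{\|h_\ell\|_1}{\ell+1}\le\frac{\pi}{\sqrt6}\,\|h\|_1 .
\]

(b) By \eqref{eq:norm}, \eqref{eq:sub} and \eqref{eq:T}, it suffices to prove $\|Tf\|_*\le C_2\|f\|$ for $f\in\cQ_{k-1}$, $k\ge1$. Take $p\in\cQ_k$ from Lemma~\ref{lem:solve}. Then $h=p-Tf\in W^{1,2}(B)$ is harmonic and equals $p$ on $S$. Expand it as $h=\sum_\ell h_\ell$.

On $S$ we have $\partial_rp=kp$ and $\partial_rh_\ell=\ell h_\ell$. As $p\in W^{2,2}(B)$, Green's formula applies, and with \eqref{eq:norms} it yields
\begin{equation}\label{eq:green}
 \int_B\frac{f\,\overline{h_\ell}}{|x|}
 =\int_B\Delta p\,\overline{h_\ell}
 =(k-\ell)\int_Sp\,\overline{h_\ell}
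 =(k-\ell)(2\ell+n)\|h_\ell\|^2 .
\end{equation}
Let $I$ be any finite set of indices $\ell\neq k$ with $h_\ell\ne0$, and put
\[
 v=\sum_{\ell\in I}\frac{h_\ell}{(k-\ell)(2\ell+n)\|h_\ell\|}\,.
\]
By \eqref{eq:green}, $\int_Bf\,\overline v/|x|=\sum_{\ell\in I}\|h_\ell\|$. By orthogonality and \eqref{eq:compare},
\[
 \|v\|_1^2\le\sum_{\ell\neq k}\frac1{(k-\ell)^2}\le\frac{\pi^2}3<4 .
\]
Hardy's inequality \eqref{eq:hardy} now gives a bound which is uniform in $k$:
\begin{equation}\label{eq:key}
 \sum_{\ell\neq k}\|h_\ell\|\le2C_0\|f\| .
\end{equation}

The remaining term $h_k$ can be combined with $p$. Indeed, $p-h_k\in\cQ_k$, and
\[
 Tf=(p-h_k)-\sum_{\ell\ne k}h_\ell
\]
is a decomposition as in \eqref{eq:norm}. The same identity shows that $\|p-h_k\|\le\|Tf\|+2C_0\|f\|$. Hence $\|Tf\|_*\le\|Tf\|+4C_0\|f\|\le C_2\|f\|$.
\end{proof}

\section{Analyticity and homogeneous expansions}\label{sec:analytic}

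To pass from \eqref{eq:norm} to power series we need a crude bound on the coefficients of a polynomial.

\begin{lemma}\label{lem:coeff}
If $q=\sum_{|\alpha|=k}c_\alpha z^\alpha\in\cP_k$, then $\sum_\alpha|c_\alpha|\le C_3(4en)^k\|q\|$.
\end{lemma}

\begin{proof}
Let $C_3=|\frac12B|^{-1/2}$. The case $k=0$ is clear. For $k\ge1$ put $\delta=1/(2k)$, and let $D_jq(z)=q(z+\delta e_j)-q(z)$. For $|\alpha|=k$, the iterated difference $D^\alpha q$ is the constant $\delta^k\alpha!\,c_\alpha$. It is also a signed sum of $2^k$ translates of $q$ by vectors of length at most $\frac12$. Taking the norm in $L^2(\frac12B)$ gives $\alpha!\,|c_\alpha|\le C_3(4k)^k\|q\|$. Now sum over $\alpha$, using $\sum_{|\alpha|=k}1/\alpha!=n^k/k!$ and $k^k\le e^kk!$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
Each $\cQ_k$ is finite-dimensional, hence closed in $L^2(B)$. Collecting terms of equal degree in \eqref{eq:norm}, we can therefore write
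\[
 f=\sum_{k\ge0}f_k,\qquad f_k=a_k+|x|b_k,\qquad \sum_k\|f_k\|<\infty,
\]
with $a_k\in\cP_k$ and $b_k\in\cP_{k-1}$. The functions $a_k$ and $|x|b_k$ have opposite parity, so they are orthogonal in $L^2(B)$. Since the first coordinate $z_1$ satisfies $|z_1|\le|x|$, it follows that
\[
 \|a_k\|\le\|f_k\|,\qquad\|z_1b_k\|\le\|f_k\| .
\]
The polynomial $z_1b_k\in\cP_k$ has the same coefficients as $b_k$. By Lemma~\ref{lem:coeff}, the absolute values of the coefficients of $a_k$, and those of $b_k$, add up to at most $C_3(4en)^k\|f_k\|$. Hence the power series $f^{(1)}=\sum_ka_k$ and $f^{(2)}=\sum_kb_k$ converge absolutely and uniformly for $|z|<1/(4en)$. On that ball they are real analytic, and $f=f^{(1)}+|x|f^{(2)}$.
\end{proof}

\end{document}
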